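\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf{Theorem}}[section]
\newtheorem{remark}{\bf{Remark}}[section]
\newtheorem{lem}{\bf{Lemma}}

\begin{document}

\title{A Short Proof of the Structure Theorems for Causal Coding of Partially Observed Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y\"uksel showed that a zero-delay encoder of a partially observed Markov source on a Polish space needs only two statistics: its own belief on the state, and the receiver's belief on that belief. A short proof of this result is given. At each time, the past stored by a given code is overwritten with a substitute computed from the two beliefs, and an averaging argument shows that some substitute does not increase the cost. The proof uses no filtering equation, no Markov property of either belief, and no dynamic programming. It applies to every policy, optimal or not, and to unbounded costs, so that the linear Gaussian problem becomes a special case. A short proof of the companion theorem on decentralized coding of memoryless sources is included.
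\end{abstract}

\section{Introduction}

The subject of this paper is the separation theorem of Y\"uksel \cite{Yuksel} for causal (zero-delay) coding from noisy observations. We first set up the model. A source and its observations are generated for $t \geq 0$ by
\begin{equation}\label{model}
x_{t+1}=f(x_t,w_t), \qquad y_t=g(x_t,r_t).
\end{equation}
The variables $x_t$ and $y_t$ lie in Polish spaces $\mathbb{X}$ and $\mathbb{Y}$, and $f,g$ are measurable. The initial state $x_0$, whose law is fixed, and the i.i.d.\ sequences $\{w_t\}$ and $\{r_t\}$ are mutually independent. We write $y_{[s,t]}$ for $(y_s,\dots,y_t)$, which is empty if $s>t$.

At time $t$ an encoder sends a symbol $q_t$ from a finite set ${\cal M}_t$ over a noiseless channel, and a receiver takes a decision $v_t\in\mathbb{U}$:
\begin{equation}\label{code}
q_t=Q_t(q_{[0,t-1]},y_{[0,t]}), \qquad v_t=\gamma_t(q_{[0,t]}).
\end{equation}
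Here $Q_t$ is a Borel map defined on all of $\prod_{s<t}{\cal M}_s\times\mathbb{Y}^{t+1}$, and $\gamma_t$ is defined on all of $\prod_{s\leq t}{\cal M}_s$. As in \cite{Yuksel}, $\Pi=\{Q_t\}$ is called a {\bf composite quantization policy} and $\gamma=\{\gamma_t\}$ a {\bf receiver policy}. We call the pair a {\bf code}. Given a finite horizon $T$ and a measurable cost $c:\mathbb{X}\times\mathbb{U}\to[0,\infty]$, performance is measured by
\begin{equation}\label{cost}
J(\Pi,\gamma)=E\bigg[\sum_{t=0}^{T-1}c(x_t,v_t)\bigg], \quad J(\Pi)=\inf_\gamma J(\Pi,\gamma).
\end{equation}
The infimum need not be attained. The question is how much of its growing record the encoder can discard without loss.

\subsection{Relevant literature}

For fully observed sources the question was answered by Witsenhausen \cite{Witsenhausen} and by Walrand and Varaiya \cite{WalrandVaraiya}. Y\"uksel \cite{Yuksel} extended both answers to the model (\ref{model}), and later work on continuous sources builds on this extension \cite{LinderYuksel}, \cite{Ghomi}.

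The proof in \cite{Yuksel} makes two backward passes. The first derives the Markov property of the encoder's belief from the non-linear filtering equation, and then follows Witsenhausen's two-stage and three-stage lemmas. The second fixes an optimal receiver, proves that the update of the receiver's belief is measurable, shows that this belief is a Markov chain controlled by the quantizers, and merges histories with equal beliefs. Markov decision arguments also underlie the results for noisy channels in \cite{Teneketzis}, those for variable-rate codes in \cite{KaspiMerhav}, and the common information approach of \cite{NMT}.

Our argument draws on a different line of work. Its one lemma is a version of Blackwell's principle of irrelevant information \cite{Blackwell}. We prove the lemma by sampling from a conditional law and then fixing the random seed. The first device goes back to Derman and Strauch \cite{DermanStrauch}. The second is standard in the study of non-randomized policies; see Feinberg \cite{Feinberg} for their sufficiency in Borel Markov decision models.

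Closest in spirit is the work of Tavafoghi, Ouyang and Teneketzis \cite{Tavafoghi}. For multi-agent models in which all variables are finite, they replace an arbitrary strategy profile by an equivalent randomized one, based on recursively updated private statistics and a common belief. The idea of regenerating the irrelevant part of a history is already present there. Here each seed is fixed before the next stage is treated. The code therefore stays deterministic, and no belief has to be propagated from one stage to the next, which is why Polish spaces require no additional work.

\subsection{Contributions of the paper}

\begin{itemize}
\item The two structure theorems of \cite{Yuksel} are proved together in one forward pass. The simplification comes from applying Blackwell's principle to the {\em stored past} of the code, rather than to its output symbol or its quantizer. The later stages can then be arbitrary, and only two conditional independence relations, at a single time, have to be checked.

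\item Besides being shorter, the proof needs neither a bounded cost nor an optimal encoder or receiver. It covers the linear Gaussian theorem of \cite{Yuksel} and discounted infinite horizons.

\item The multi-terminal theorem of \cite{Yuksel} is obtained by conditioning once on the past.
\end{itemize}

Section II states the single-terminal theorems, Section III treats two encoders, Section IV treats linear Gaussian sources, and Section V concludes. The proofs of the main results are in the Appendix.

\section{Single-Terminal Case: Structure of Causal Encoders}

\subsection{The two beliefs}

For a Polish space $\mathbb{S}$, let ${\cal P}(\mathbb{S})$ be the set of Borel probability measures on $\mathbb{S}$ with the weak topology. Apart from Tonelli's theorem and the rules of conditional expectation, we use two textbook facts.

\begin{itemize}
\item[(F1)] ${\cal P}(\mathbb{S})$ is Polish, and its Borel $\sigma$-field is generated by the maps $\mu\mapsto\int h\,d\mu$ with $h$ bounded and Borel \cite[Theorems 17.23 and 17.24]{Kechris}.

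\item[(F2)] If $A$ and $S$ are random variables in Polish spaces, a regular conditional law $P(A\in\cdot\,|S=s)$ exists. Moreover, there is a Borel map $\Phi(s,u)$ such that, for each $s$, $\Phi(s,\cdot)$ carries Lebesgue measure on $[0,1]$ to this law \cite[Theorem 6.3 and Lemma 3.22]{Kallenberg}.
\end{itemize}

For real-valued $A$, the map $\Phi$ is the conditional quantile function. The beliefs of the encoder and of the receiver are
\begin{align*}
\pi_t&=P(x_t\in\cdot\,|\,y_{[0,t]})\in{\cal P}(\mathbb{X}),\\
\Xi_t&=P(\pi_t\in\cdot\,|\,q_{[0,t-1]})\in{\cal P}({\cal P}(\mathbb{X})).
\end{align*}
We fix a version of $\pi_t$. It is a Borel function of $y_{[0,t]}$ and does not depend on the code. The belief $\Xi_t$ is a function of the finitely valued variable $q_{[0,t-1]}$; on strings of probability zero we let it be the law of $\pi_t$. This function depends on the code only through $Q_0,\dots,Q_{t-1}$.

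\subsection{Structure theorems for a partially observed source}

The next two theorems are the main results of \cite{Yuksel}. There the cost is bounded, and the second theorem is stated for optimal policies.

\begin{thm}\label{thmW}
For every composite quantization policy $\Pi$ there is a policy $\Pi^*$ of the form
\[
q_t=\eta_t(q_{[0,t-1]},\pi_t), \qquad 0\leq t<T,
\]
with $\eta_t$ Borel, such that $J(\Pi^*)\leq J(\Pi)$. Also, for every code $(\Pi,\gamma)$ there is a policy $\Pi^*$ of this form with $J(\Pi^*,\gamma)\leq J(\Pi,\gamma)$. \hfill $\diamond$
\end{thm}

\begin{thm}\label{thmWV}
For every composite quantization policy $\Pi$ there is a policy $\Pi^*$ of the form
\[
q_t=\eta_t(\Xi_t,\pi_t), \qquad 0\leq t<T,
\]
with $\eta_t$ Borel and $\Xi_t$ computed under $\Pi^*$, such that $J(\Pi^*)\leq J(\Pi)$. Also, for every code $(\Pi,\gamma)$ there are a policy $\Pi^*$ of this form and a receiver policy $\gamma^*$ of the form $v_t=\delta_t(\Xi_t,q_t)$ with $J(\Pi^*,\gamma^*)\leq J(\Pi,\gamma)$. \hfill $\diamond$
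\end{thm}

In Theorem \ref{thmWV}, the pair $(\Xi_t,t)$ selects the quantizer $\eta_t(\Xi_t,\cdot)$, which is then applied to $\pi_t$. If $\Pi$ is optimal, so is $\Pi^*$. Both theorems are proved in the Appendix.

\begin{remark}
The idea of the proof is to stop a code at time $t$, overwrite its memory, and let it resume. The stored symbols $q_{[0,t-1]}$ are overwritten at both terminals by a string computed from $\Xi_t$. The stored observations $y_{[0,t]}$ are overwritten at the encoder by a sequence computed from that string and $\pi_t$. If the substitutes are drawn from the appropriate conditional laws, the joint law of the memory and the future is unchanged, and hence so is the expected cost. Some fixed outcome of the draw does at least as well as the average. \hfill $\diamond$
\end{remark}

\begin{remark}
If $y_t=x_t$, then $\pi_t$ is the point mass at $x_t$, and $\Xi_t$ is determined by $P(x_t\in\cdot\,|\,q_{[0,t-1]})$. The theorems then reduce to those of \cite{Witsenhausen} and \cite{WalrandVaraiya} for a noiseless channel and a receiver with full memory. Neither of these earlier results is used in the proof. \hfill $\diamond$
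\end{remark}

\subsection{Extensions to delays, higher order sources and discounting}

Suppose that the source is Markov of order $m$, and that the cost at time $t$ is $c(x_{t-d},v_t)$ for a delay $d\geq0$. As in \cite{Yuksel}, put $z_t=x_{[t-k+1,t]}$ with $k=\max(d+1,m)$, entries with negative index being part of the initial state, and allow $y_t=g(z_t,r_t)$. This is the model (\ref{model})--(\ref{cost}) on $\mathbb{X}^k$. Both theorems therefore hold with $\pi_t=P(z_t\in\cdot\,|\,y_{[0,t]})$.

Since the proof runs forward in time, it needs no terminal stage. The assertions about codes $(\Pi,\gamma)$ in both theorems remain true for the cost $E[\sum_{t\geq0}\beta^tc(x_t,v_t)]$, $0<\beta<1$, as noted after the proof. The resulting policies may depend on $t$. For fully observed finite sources, optimal stationary policies are obtained in \cite{Wood}.

\section{Multi-Terminal Case: Memoryless Sources}

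Now let there be two encoders, with observations $y^i_t$ in finite sets $\mathbb{Y}^i$, $i=1,2$. Assume that the triples $(x_t,y^1_t,y^2_t)$ are independent across time; within a triple any dependence is allowed. Bold letters denote pairs, as in ${\bf q}_t=(q^1_t,q^2_t)$. Both encoders have feedback, so that
\[
q^i_t=Q^i_t({\bf q}_{[0,t-1]},y^i_{[0,t]})\in{\cal M}^i_t, \qquad v_t=\gamma_t({\bf q}_{[0,t]}),
\]
with ${\cal M}^i_t$ finite. Define $J({\bf \Pi})$ for a pair of policies as in (\ref{cost}). The following theorem is also from \cite{Yuksel}.

\begin{thm}\label{thmMulti}
The minimum of $J({\bf \Pi})$ over all causal policies exists, and it is attained by a memoryless policy $q^i_t=\eta^i_t(y^i_t)$, $i=1,2$. \hfill $\diamond$
\end{thm}

The proof in the Appendix is the conditioning argument familiar from the case of one encoder (for that case, see \cite{GaarderSlepian}).

For Markov sources, a counterexample in \cite{Yuksel} shows that Theorem \ref{thmW} has no direct analogue with two encoders. In terms of our proof, the past of one encoder can be informative about the memory of the other even when its own belief is given, so that it cannot be overwritten.

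\section{Application to Linear Gaussian Sources}

Let $x_{t+1}=\mathsf{A}x_t+w_t$ and $y_t=\mathsf{C}x_t+r_t$ in Euclidean spaces, with $x_0$ and the noise variables Gaussian. Let $c(x,v)=(x-v)'\mathsf{Q}(x-v)$ for a positive definite matrix $\mathsf{Q}$, and let $m_t=E[x_t|y_{[0,t]}]$ be the output of the Kalman filter. Because this cost is unbounded, it receives a separate argument in \cite{Yuksel}. Here it is covered by Theorem \ref{thmWV}.

\begin{thm}
For every composite quantization policy $\Pi$ there is a policy $\Pi^*$ with $J(\Pi^*)\leq J(\Pi)$ under which $q_t$ is a function of $m_t$, $P(m_t\in\cdot\,|\,q_{[0,t-1]})$ and $t$. \hfill $\diamond$
\end{thm}

\textbf{Proof.} By joint Gaussianity we may take $\pi_t={\cal N}(m_t,\Sigma_t)$, where the covariance $\Sigma_t$ is not random. Then $\Xi_t$ is the image of $P(m_t\in\cdot\,|\,q_{[0,t-1]})$ under the continuous map $m\mapsto{\cal N}(m,\Sigma_t)$. Apply Theorem \ref{thmWV}. \hfill $\diamond$

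\section{Conclusion}

Separation of estimation and quantization follows from two conditional independence relations and an averaging argument. Recursions for $\pi_t$ and $\Xi_t$, and the Markov decision problem built from them, remain the natural tools for computing optimal codes and for studying their existence \cite{LinderYuksel}, \cite{Ghomi}. The structure theorems themselves can be proved without them.

\appendix

\subsection{A substitution lemma}

We write $A\leftrightarrow S\leftrightarrow B$ if $A$ and $B$ are conditionally independent given $S$.

\begin{lem}\label{lemSub}
Let $A\leftrightarrow S\leftrightarrow B$ be random variables in Polish spaces, and let $\{F_\gamma\}$ be a non-empty family of Borel functions with values in $[0,\infty]$. There is a Borel map $\phi$ such that
\[
\inf_\gamma E[F_\gamma(\phi(S),S,B)]\leq\inf_\gamma E[F_\gamma(A,S,B)].
\]
\hfill $\diamond$
\end{lem}

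\textbf{Proof.} Take $\Phi$ from (F2). The conditional law of $A$ given $(S,B)$ equals its conditional law given $S$. Hence, by Tonelli's theorem, for every $\gamma$,
\[
E[F_\gamma(A,S,B)]=\int_0^1E[F_\gamma(\Phi(S,u),S,B)]\,du.
\]
Choose a sequence $\gamma^n$ along which the left side tends to its infimum $L$. The function $j(u)=\inf_nE[F_{\gamma^n}(\Phi(S,u),S,B)]$ is measurable, and $\int_0^1j(u)\,du\leq L$. So $j(u)\leq L$ for some $u$, and we take $\phi=\Phi(\cdot,u)$. \hfill $\diamond$

\subsection{Proof of Theorems \ref{thmW} and \ref{thmWV}}

Fix a policy $\Pi$ and a time $t$, and write
\[
H=q_{[0,t-1]},\quad Y=y_{[0,t]},\quad Z=(x_{[t,T-1]},y_{[t+1,T-1]}).
\]
Note that $H$ and $\pi_t$ are functions of $Y$, that $\Xi_t$ is a function of $H$, and that $Z$ does not depend on the code.

\smallskip
\noindent{\bf Step (i): Conditional independence.} We claim that
\begin{equation}\label{chains}
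Y\leftrightarrow(H,\pi_t)\leftrightarrow Z, \qquad H\leftrightarrow\Xi_t\leftrightarrow(\pi_t,Z).
\end{equation}
By (\ref{model}), $Z=G(x_t,N)$ for a measurable $G$, where the noise $N=(\{w_s\}_{s\geq t},\{r_s\}_{s>t})$ is independent of $(x_t,Y)$. Thus, for a Borel set $D$,
\[
P(Z\in D|Y)=\int P(G(x,N)\in D)\,\pi_t(dx)=:K(\pi_t,D).
\]
This depends on $Y$ only through $\pi_t$, which gives the first relation. Multiplying by $1_{\{\pi_t\in D'\}}$ for a Borel set $D'$ and conditioning on $H$, we get
\[
P(\pi_t\in D',Z\in D\,|\,H)=\int_{D'}K(\pi,D)\,\Xi_t(d\pi).
\]
This depends on $H$ only through $\Xi_t$, which gives the second.

\smallskip
\noindent{\bf Step (ii): Overwriting the past.} Let $(h,a)$ be any point of $\prod_{s<t}{\cal M}_s\times\mathbb{Y}^{t+1}$. To {\em restart} $(\Pi,\gamma)$ from $(h,a)$ means to use, for $s\geq t$,
\begin{align*}
q_s&=Q_s\big((h,q_{[t,s-1]}),(a,y_{[t+1,s]})\big),\\
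v_s&=\gamma_s(h,q_{[t,s]}).
\end{align*}
The resulting cost $\sum_{s\geq t}c(x_s,v_s)$ is a Borel function $C_\gamma(h,a,Z)$ of $(h,a,Z)$. The original code incurs $C_\gamma(H,Y,Z)$ from time $t$ on.

For the first assertion of each theorem, let $\Gamma$ be the set of all receiver policies. For the second, let $\Gamma$ contain only the receiver policy of the code at hand. Apply Lemma \ref{lemSub} to the first relation in (\ref{chains}), and then to the second. This gives Borel maps $\phi$ and $\psi$ with
\begin{align}
&\inf_{\gamma\in\Gamma}E[C_\gamma(H,Y,Z)]\nonumber\\
&\quad\geq\inf_{\gamma\in\Gamma}E[C_\gamma(H,\phi(H,\pi_t),Z)]\label{first}\\
&\quad\geq\inf_{\gamma\in\Gamma}E[C_\gamma(\psi(\Xi_t),\phi(\psi(\Xi_t),\pi_t),Z)].\label{second}
\end{align}

Put $\hat H=\psi(\Xi_t)$ and $\hat Y=\phi(\hat H,\pi_t)$. Let $(\hat\Pi,\hat\gamma)$ be the code which follows $(\Pi,\gamma)$ before time $t$ and then restarts it from $(\hat H,\hat Y)$. This code has the form (\ref{code}), because $\hat H$ is a function of $q_{[0,t-1]}$ and $\hat Y$ is a Borel function of $(q_{[0,t-1]},y_{[0,t]})$. The policy $\hat\Pi$ is the same for all $\gamma\in\Gamma$.

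The cost before time $t$ is unchanged. It involves only the maps $\gamma_s$ with $s<t$, while $C_\gamma$ involves only those with $s\geq t$, so an infimum over $\Gamma$ can be taken separately on the two parts. Hence (\ref{second}) yields
\[
\inf_{\gamma\in\Gamma}J(\hat\Pi,\hat\gamma)\leq\inf_{\gamma\in\Gamma}J(\Pi,\gamma).
\]
For the two choices of $\Gamma$, this gives $J(\hat\Pi)\leq J(\Pi)$ and $J(\hat\Pi,\hat\gamma)\leq J(\Pi,\gamma)$, respectively. At time $t$ the new code has the form required by Theorem \ref{thmWV}:
\begin{equation}\label{form}
\begin{split}
q_t&=Q_t\big(\psi(\Xi_t),\phi(\psi(\Xi_t),\pi_t)\big),\\
v_t&=\gamma_t(\psi(\Xi_t),q_t).
\end{split}
\end{equation}

\smallskip
\noindent{\bf Step (iii): Iteration.} Perform Step (ii) for $t=0,1,\dots,T-1$ in this order, each time on the policy or code produced by the preceding round. The cost never increases. Round $t$ alters no map used before time $t$. Consequently, the belief $\Xi_t$ used in round $t$ is that of the final policy, and (\ref{form}) is left intact by all later rounds. This proves Theorem \ref{thmWV}.

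For Theorem \ref{thmW}, stop at (\ref{first}) in each round and take $\hat H=H$. Then $\hat\gamma=\gamma$ and $q_t=Q_t(H,\phi(H,\pi_t))$, as required. \hfill $\diamond$

\smallskip
For the discounted cost of Section II-C, Steps (i) and (ii) apply with the weights $\beta^s$ included in $C_\gamma$, since $Z$ still lies in a Polish space. Stage $t$ is final after round $t$, so the rounds $t=0,1,\dots$ define a limit code. Its first $n$ stages are those of the code obtained after $n$ rounds. As $c\geq0$, their expected cost is at most the total cost of the original code. Letting $n\to\infty$ proves the claim made there.

\subsection{Proof of Theorem \ref{thmMulti}}

Define the least cost of a one-stage code at time $t$ by
\[
d_t=\min_{\eta^1,\eta^2}\,\inf_\delta E\big[c\big(x_t,\delta(\eta^1(y^1_t),\eta^2(y^2_t))\big)\big],
\]
where $\delta:{\cal M}^1_t\times{\cal M}^2_t\to\mathbb{U}$, and the minimum is over the finitely many pairs of maps $\eta^i:\mathbb{Y}^i\to{\cal M}^i_t$.

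Take any causal code and condition on a value of ${\bf y}_{[0,t-1]}$ of positive probability. This fixes ${\bf q}_{[0,t-1]}$, so that $q^i_t$ becomes a function of $y^i_t$ alone and $v_t$ a function of ${\bf q}_t$ alone. By independence, the law of $(x_t,{\bf y}_t)$ is unaffected. The conditional expected cost at time $t$ is therefore at least $d_t$. Averaging and summing over $t$ gives $J({\bf \Pi})\geq\sum_td_t$ for every ${\bf \Pi}$. The memoryless policy which uses a minimizing pair $(\eta^1,\eta^2)$ at each time has $J({\bf \Pi})\leq\sum_td_t$, and so it is optimal. \hfill $\diamond$

\end{document}
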